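\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{oss}{Remark}
\DeclareMathOperator{\dive}{div}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vn}{{\bf n}}
\newcommand{\fhi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\allowdisplaybreaks

\begin{document}

\title{On a non-isothermal diffuse interface model\\ with singular potential and arbitrary growth of the heat conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
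We consider the three-dimensional non-isothermal Navier--Stokes--Cahn--Hilliard system of Eleuteri, Rocca and Schimperna, with specific heat $\theta^\delta$ and heat conductivity $1+\theta^\beta$. For singular potentials, such as the logarithmic one, we construct global weak solutions for all $\beta\ge0$ and $0\le\delta\le1$. These solutions conserve the total energy, satisfy the entropy inequality, and involve no defect measure. The case of constant coefficients is included. For $\beta>1$, and for both regular and singular potentials, we also obtain the local balance of total energy, which was known for the quartic potential with $\beta\ge2$ and $1/2<\delta<1$. The main estimate combines a renormalization of the entropy equation with a Hardy-type inequality for the order parameter.
\end{abstract}

\section{Introduction}

We study the motion of two viscous incompressible fluids of equal density that are separated by a diffuse interface and exchange heat. The fluids fill a smooth bounded domain $\Omega\subset\RR^3$. The velocity $\vu$, the pressure $p$, the order parameter $\fhi$, the chemical potential $\mu$ and the absolute temperature $\theta$ solve, in $\Omega_T:=(0,T)\times\Omega$,
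\begin{align}
&\dive\vu=0,\label{m1}\\
&\vu_t+\vu\cdot\nabla\vu+\nabla p=\dive\bS-\dive(\nabla\fhi\otimes\nabla\fhi),\qquad \bS=\nu(\theta)D\vu,\label{m2}\\
&\fhi_t+\vu\cdot\nabla\fhi=\Delta\mu,\qquad \mu=-\Delta\fhi+F'(\fhi)-\theta,\label{m3}\\
&c_V(\theta)(\theta_t+\vu\cdot\nabla\theta)+\theta(\fhi_t+\vu\cdot\nabla\fhi)-\dive(\kappa(\theta)\nabla\theta)=\nu(\theta)|D\vu|^2+|\nabla\mu|^2.\label{m4}
\end{align}
Here $D\vu$ is the symmetric gradient, $\nu$ is the viscosity, $F$ is the configuration potential, and
\[
c_V(\theta)=\theta^\delta,\qquad \kappa(\theta)=1+\theta^\beta
\]
are the specific heat and the heat conductivity. The interface thickness is normalized to one.

The system was derived by {\sc Eleuteri}, {\sc Rocca} and {\sc Schimperna} \cite{ERS}. Following \cite{BFM,FN}, they replaced \eqref{m4} by the local balance of total energy and the entropy inequality. They obtained weak solutions for the quartic potential when $\beta\ge2$ and $1/2<\delta<1$. In \cite{ERS2} they treated the two-dimensional problem with $\delta=0$ and $\beta\ge2$, and they pointed out that singular potentials were not covered by their method.

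The closest later result is due to {\sc Lasarzik} \cite{L}. For regular potentials, no-slip boundary conditions, $\beta\le 2$ and $2\delta\le\beta$, he constructed measure-valued solutions satisfying a global energy inequality, and he also studied their weak-strong uniqueness. His momentum equation contains a defect measure. In three dimensions this measure is shown to vanish if $\delta>\frac32(\frac32-\beta)$, which forces $\beta>9/8$. Other non-isothermal Cahn--Hilliard models are analyzed in \cite{MS,BF}. Local strong solutions without fluid motion are found in \cite{GGKT}, and a singular potential is treated in \cite{CW} for a Marangoni model with bounded temperature. We know of no three-dimensional existence result for \eqref{m1}--\eqref{m4} with a singular potential, nor of one without defect measures for constant $c_V$ and $\kappa$.

We prove two things. First, for singular potentials no growth of $\kappa$ or $c_V$ is needed: weak solutions that conserve the total energy exist for \emph{all} $\beta\ge0$ and $0\le\delta\le1$. Second, solutions in the stronger sense of \cite{ERS}, that is, with the \emph{local} energy balance, exist for $\beta>1$ and $0\le\delta\le 1$. Here the potential may be singular, or regular with arbitrarily fast growth. The local balance for $\beta\le1$ remains open (cf.\ Remark~\ref{rem:open}).

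Several ingredients are borrowed. Testing a heat equation by $\theta^{\alpha-1}$ goes back to \cite{BG} and was used for phase transitions in \cite{RR}. Renormalized entropy inequalities appear, for instance, in \cite{ABK}. Lemma~\ref{lem:hardy} is a variant of the Caccioppoli inequality for bounded supersolutions (cf.\ \cite{HKM}). The pressure is treated as in \cite{BFM}. What seems to be new is the use of the last two estimates together to control the latent heat, which is the second term in \eqref{m4}.

\paragraph{Plan of the paper.} Section~\ref{sec:model} recalls the balance laws and explains the main estimate. The result is stated in Section~\ref{sec:main}. Approximate solutions are built in Section~\ref{sec:app} and estimated in Section~\ref{sec:bounds}. The passage to the limit is carried out in Section~\ref{sec:wss}.

\section{The model}\label{sec:model}

\subsection{Initial and boundary conditions}

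As in \cite{ERS}, we impose complete slip and no-flux conditions on $\Gamma=\partial\Omega$,
\[
\vu\cdot\vn=0,\qquad (\bS\vn)\times\vn=0,\qquad \nabla\fhi\cdot\vn=\nabla\mu\cdot\vn=\nabla\theta\cdot\vn=0,
\]
and we prescribe the initial values $\vu_0$, $\fhi_0$, $\theta_0$.

\subsection{Balances for total energy and entropy}

Set $Q(\theta)=\theta^{1+\delta}/(1+\delta)$, $\Lambda(\theta)=\int_1^\theta r^{\delta-1}\,{\rm d}r$, and
\[
e=\tfrac12|\nabla\fhi|^2+F(\fhi)+Q(\theta),\qquad s=\Lambda(\theta)+\fhi,\qquad
\dd=\nu(\theta)|D\vu|^2+|\nabla\mu|^2,\qquad L=\log\theta.
\]
Smooth solutions conserve $\io(\frac12|\vu|^2+e)$ and satisfy
\[
s_t+\vu\cdot\nabla s-\dive(\kappa(\theta)\nabla L)=\sigma:=\dd/\theta+\kappa(\theta)|\nabla L|^2 .
\]
If $\beta$ is small, the resulting bounds do not exclude concentration of energy. One cannot simply test \eqref{m4} by $\theta^{\alpha-1}$ with $\alpha>0$, because the latent heat produces a term $\theta^{\alpha-1}\nabla\theta\cdot\nabla\mu$ that is too large. This term is absent if one takes a function of $s$ instead of a function of $\theta$. For example, if $c_V=1$ and $\kappa$ is constant, then formally
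\[
\ddt\io\frac{{\rm e}^{\alpha s}}{\alpha}=\io\theta^\alpha{\rm e}^{\alpha\fhi}\Big(\frac{\dd}{\theta}+\kappa(1-\alpha)|\nabla L|^2-\kappa\alpha\nabla L\cdot\nabla\fhi\Big).
\]
For a singular potential $\fhi$ is bounded. Since $\theta\ge0$, it is also superharmonic up to lower order terms. This allows us to estimate $\io\theta^\alpha|\nabla\fhi|^2$ by $\io\theta^\alpha|\nabla L|^2$. Section~\ref{sec:bounds} makes the argument rigorous.

\section{Main result}\label{sec:main}

\subsection{Assumptions on coefficients and data}\label{sec:hp}

We write $H=L^2(\Omega)$, $V=H^1(\Omega)$, $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\iint$ for the integral over $\Omega_T$. The space $L^p(0,T;X)$ is shortened to $L^pX$. The divergence-free fields tangent to $\Gamma$ with components in $H$ and in $V$ form the spaces $H_\sigma$ and $V_\sigma$.

We assume that $\beta\ge0$, $0\le\delta\le1$, and that $\nu\in C([0,\infty))$ lies between two positive constants. Up to an additive constant, $F(r)=F_0(r)-\lambda r^2/2$, where $\lambda\ge0$ and $F_0$ is convex with $F_0(0)=F_0'(0)=0$. The potential is of one of two kinds:
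\begin{itemize}
\item \emph{regular}: $F_0\in C^2(\RR)$ and $F_0(r)/r^2\to\infty$ as $|r|\to\infty$;
\item \emph{singular}: $F_0\in C([-1,1])\cap C^2(-1,1)$, $F_0'(r)\to\pm\infty$ as $r\to\pm1$, and $F_0=+\infty$ outside $[-1,1]$.
\end{itemize}
The standard examples are $F_0(r)=r^4/4$ and $F_0(r)=(1+r)\log(1+r)+(1-r)\log(1-r)$. The data satisfy
\[
\vu_0\in H_\sigma,\quad \fhi_0\in V,\quad F(\fhi_0)\in L^1(\Omega),\quad \theta_0\in L^{1+\delta}(\Omega),\quad\theta_0>0\text{ a.e.},\quad\Lambda(\theta_0)\in L^1(\Omega).
\]
The last condition is automatic if $\delta>0$. In the singular case we also require the mean value $m_0$ of $\fhi_0$ to lie in $(-1,1)$. We denote by $e_0$ and $s_0$ the initial values of $e$ and $s$.

\subsection{Weak formulation}

All test functions are smooth on $[0,T]\times\overline\Omega$ and vanish near $t=T$.

\begin{defn}\label{def:weak}
A \emph{weak solution} is a quadruple $(\vu,\fhi,\mu,\theta)$ such that
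\begin{gather*}
\vu\in L^\infty H_\sigma,\quad D\vu\in L^2L^1,\quad \fhi\in L^\infty V,\quad F(\fhi)\in L^\infty L^1,\quad F'(\fhi)\in L^2L^1,\quad \mu\in L^2W^{1,1},\\
\theta\in L^\infty L^{1+\delta},\quad\theta>0\text{ a.e.},\quad\log\theta\in L^2V,\quad \kappa(\theta)\nabla\log\theta,\ \sigma\in L^1(\Omega_T),
\end{gather*}
and the following relations hold: the {\bf momentum balance}
\begin{equation}\label{w1}
\iint\big(\vu\cdot\vv_t+(\vu\otimes\vu+\nabla\fhi\otimes\nabla\fhi-\bS):\nabla\vv\big)+\io\vu_0\cdot\vv(0)=0
\end{equation}
for all divergence-free $\vv$ tangent to $\Gamma$; the {\bf Cahn--Hilliard system}
\begin{equation}\label{w2}
\iint\big(\fhi\xi_t+(\fhi\vu-\nabla\mu)\cdot\nabla\xi\big)+\io\fhi_0\xi(0)=0,\qquad
\iint(\mu+\theta-F'(\fhi))\xi=\iint\nabla\fhi\cdot\nabla\xi
\end{equation}
for all $\xi$; the {\bf entropy inequality}
\begin{equation}\label{w3}
\iint\big(s\xi_t+(s\vu-\kappa(\theta)\nabla\log\theta)\cdot\nabla\xi+\sigma\xi\big)+\io s_0\xi(0)\le0
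\end{equation}
for all $\xi\ge0$; and the {\bf conservation of total energy}
\begin{equation}\label{w4}
\io\big(\tfrac12|\vu|^2+e\big)(t)=\io\big(\tfrac12|\vu_0|^2+e_0\big)\quad\text{for a.e. }t\in(0,T).
\end{equation}
\end{defn}

This is a notion of the type used in \cite{FN}. The one in \cite{ERS} requires in addition a pressure and the {\bf local energy balance}
\begin{align}
&\iint\big(\tfrac12|\vu|^2+e\big)\xi_t+\iint\Big(\big(\tfrac12|\vu|^2+e+p\big)\vu-\bS\vu+(\vu\cdot\nabla\fhi)\nabla\fhi-\kappa(\theta)\nabla\theta-\mu\nabla\mu\Big)\cdot\nabla\xi\nonumber\\
&\qquad+\iint\nabla\mu\cdot\nabla(\nabla\fhi\cdot\nabla\xi)+\io\big(\tfrac12|\vu_0|^2+e_0\big)\xi(0)=0.\label{w5}
\end{align}
Our test functions need not vanish on $\Gamma$.

\subsection{Main existence theorem}

\begin{thm}\label{thm:main}
Let the assumptions of Subsection~\ref{sec:hp} hold, and let $T>0$.
\begin{itemize}
\item[\rm(a)] If $F$ is singular, a weak solution exists for every $\beta\ge0$ and $\delta\in[0,1]$. If $F$ is regular, one exists whenever $3\beta>\max\{3/2,1+\delta\}$.
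\item[\rm(b)] Suppose that
\begin{equation}\label{hpb}
\beta>1,\qquad\text{or}\qquad F\text{ is singular},\ \ \delta>0\ \text{ and }\ 3\beta<2+8\delta.
\end{equation}
Then the solution can be chosen with $\vu\in L^2V_\sigma$, $\mu\in L^2V$, and $\theta^{\gamma/2}\in L^2V$ for all $\gamma\in(0,1+\beta)$.
\item[\rm(c)] If $\beta>1$, it can be chosen so that, moreover, $\fhi\in H^1(0,T;V')\cap L^2W^{2,6}$, $F'(\fhi)\in L^2L^6$, $\kappa(\theta)\nabla\theta\in L^1(\Omega_T)$, and there is $p\in L^{5/3}(\Omega_T)$ with the following properties. The identity \eqref{w1}, with $\iint p\dive\vv$ added to its left-hand side, holds for all $\vv$ tangent to $\Gamma$, and \eqref{w5} holds for all $\xi$.
\end{itemize}
\end{thm}

\begin{oss}\label{rem:open}
We do not prove \eqref{w5} for $\beta\le1$, and we do not cover regular potentials when $3\beta\le\max\{3/2,1+\delta\}$. Moreover, for $\delta=0$ and $\beta\le1/2$ the proof uses the normalization of the model in \cite{ERS} (unit specific and latent heat, and $|\fhi|\le1$) through the numerical inequality \eqref{num}. It does not extend to an arbitrarily small constant specific heat.
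\end{oss}

\section{Approximation of the model}\label{sec:app}

\subsection{Preliminary tools}

We use three standard facts.

\smallskip\noindent
(T1) Let $z\in L^2V$ and $z_t\in L^2V'+L^1(\Omega_T)$. Then $z\in C([0,T];L^1(\Omega))$, and $\ddt\io\Phi(z)\xi=\langle z_t,\Phi'(z)\xi\rangle$ whenever $\xi\in C^1(\overline\Omega)$ and $\Phi'$ is bounded and Lipschitz. This follows by taking Steklov averages in time.

\smallskip\noindent
(T2) Let $\fhi\in H^1(0,T;V')\cap L^2H^2$ satisfy the Neumann condition, and let $w=-\Delta\fhi+F'(\fhi)\in L^2V$. For $\xi\in C^2(\overline\Omega)$, the function $\io(\frac12|\nabla\fhi|^2+F(\fhi))\xi$ is absolutely continuous on $[0,T]$, with derivative $\langle\fhi_t,\xi w-\nabla\xi\cdot\nabla\fhi\rangle$. For $\xi>0$ this is the chain rule for subdifferentials \cite[Prop.~4.2]{CKRS}, and the general case follows by linearity.

\smallskip\noindent
(T3) Let $\fhi\in H^2(\Omega)$ satisfy the Neumann condition and $-\Delta\fhi+F_0'(\fhi)=g$. Then $\|F_0'(\fhi)\|_q\le\|g\|_q$ for $1\le q\le6$, as one sees by testing with truncations of $|F_0'(\fhi)|^{q-2}F_0'(\fhi)$ (cf.\ \cite{A}). Hence $\|\fhi\|_{W^{2,q}}\le c(\|g\|_q+\|\fhi\|_V)$ for $1<q\le6$.

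\smallskip
We call a sequence of functions $z_n\ge0$ on $(0,T)$ \emph{tight} if $\sup_n|\{z_n>M\}|\to0$ as $M\to\infty$. Sums, products and positive powers of tight sequences are tight. The next lemma is in the spirit of \cite{RS}.

\begin{lem}\label{lem:comp}
Let $X\subset Y$ be a compact embedding of Banach spaces, and let $\ell_1,\ell_2,\ldots\in Y'$ separate the points of $Y$. Suppose that $v_n$ is bounded in $L^\infty Y$, that $\|v_n\|_X$ is tight, and that each sequence $\ell_j(v_n)$ is relatively compact for convergence in measure. Then $v_n$ is relatively compact in $L^pY$ for all $p<\infty$.
\end{lem}
\begin{proof}
By the usual contradiction argument, for each $\eta>0$ there is $C$ such that $\|v\|_Y\le\eta\|v\|_X+C\sum_{j\le C}|\ell_j(v)|$. Hence a diagonal subsequence is Cauchy in measure with values in $Y$. The bound in $L^\infty Y$ gives the claim.
\end{proof}

\begin{lem}\label{lem:pair}
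Let $\fhi_n\to\fhi$ weakly in $H^1(0,T;V')\cap L^2H^2$ and $f_n\to f$ in $L^2(\Omega_T)$. Suppose that $f_n$ is bounded in $L^\infty(\Omega_T)\cap L^2V$ and that $\partial_tf_n$ is bounded in $L^2V'+L^1(\Omega_T)$. Then $\int_0^T\eta\langle\partial_t\fhi_n,f_n\rangle\to\int_0^T\eta\langle\fhi_t,f\rangle$ for every $\eta\in C^1([0,T])$.
\end{lem}
\begin{proof}
Pairing $\int_t^{t+h}\partial_tf_n$ with $f_n(t+h)-f_n(t)$ gives $\int_0^{T-h}\|f_n(t+h)-f_n(t)\|_2^2\le ch$. So $\eta f_n$, extended by zero, is bounded in $H^{2/5}(\RR;H)$, and it converges to $\eta f$ in $H^{1/3}(\RR;H)$. Extend $\fhi_n$ to $\RR$ by reflection and cut-off. Since $\|v\|_2\le c\|v\|_{V'}^{2/3}\|v\|_{H^2}^{1/3}$, the extensions are bounded in $H^{2/3}(\RR;H)$. By Plancherel's theorem, $\int_0^T\eta\langle\partial_t\fhi_n,f_n-f\rangle\to0$. The remaining term converges because $f\in L^2V$.
\end{proof}

\subsection{The regularized system}

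Let $a\in(0,1/4]$ be an absolute constant, to be fixed in Proposition~\ref{prop:zero}. For small $\ep>0$ we set
\[
\chi(\theta)=\frac{(\ep\theta)^a}{1+(\ep\theta)^a},\qquad b(\theta)=\theta(1-\chi(\theta))^{1/a},\qquad c_\ep(\theta)=\max\{\theta,\ep\}^\delta,\qquad\kappa_\ep=\kappa+\ep c_\ep .
\]
The function $b$ is a bounded substitute for $\theta$. It satisfies
\begin{equation}\label{bprop}
b\le\min\{\theta,1/\ep\},\qquad\theta b'=(1-\chi)b,\qquad\theta\chi'=a\chi(1-\chi),\qquad\theta^2b'/b^2=(1-\chi)^{1-1/a}\ge1 .
\end{equation}
Let $Q_\ep=\int_0^\theta c_\ep$, $K_\ep=\int_0^\theta\kappa_\ep$ and $\Lambda_\ep=\int_1^\theta c_\ep/b$. Then $\Lambda_\ep$ maps $(0,\infty)$ onto $\RR$, $|Q_\ep-Q|\le\ep^{1+\delta}$, and
\begin{equation}\label{Lam}
-c\ep^a-c\delta\ep^\delta|\log\theta|\le\Lambda_\ep(\theta)-\Lambda(\theta)\le c\ep^a(1+\theta^{1+\delta}),
\end{equation}
with $c$ independent of $\ep$. Let $P$ be the Neumann heat semigroup at time $\ep$. It is symmetric, preserves positivity and constants, and maps $L^1(\Omega)$ into $L^\infty(\Omega)$.

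Choose smooth divergence-free fields $\vv_1,\vv_2,\dots$ tangent to $\Gamma$ whose span is $C^1$-dense in the set of all such fields. Let $X_n$ be the span of the first $n$ of them. We regularize the velocity in one of two ways.
\begin{itemize}
\item If $\beta\le1$, we take $W=X_N$ and $J={\rm Id}$. Here $N=N(\ep)\to\infty$ so slowly that $\|\vv\|_\infty\le\ep^{-a/2}\|\vv\|_2$ on $X_N$.
\item If $\beta>1$, we take $W=V_\sigma$, and $J$ is the projection onto the first $[1/\ep]$ eigenfunctions of the form $\io\nabla\vv:\nabla\vv'$ on $V_\sigma$. It is a contraction in $H_\sigma$ and in $V_\sigma$, and it tends strongly to the identity.
\end{itemize}
The approximate problem consists in finding $\vu(t)\in W$, $\fhi$, $\mu$ and $\theta$ such that
\begin{align}
&\langle\vu_t,\vv\rangle+\io\bT:\nabla\vv=0\quad\forall\,\vv\in W,\qquad\bT:=\nu(\theta)D\vu-\vu\otimes J\vu-\nabla\fhi\otimes\nabla\fhi,\label{a1}\\
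&\fhi_t+\vu\cdot\nabla\fhi=\Delta\mu,\qquad\mu+b(\theta)=w:=-\Delta\fhi+F'(\fhi),\label{a2}\\
&\partial_tQ_\ep(\theta)+\vu\cdot\nabla Q_\ep(\theta)+b(\theta)\Delta\mu-\dive(\kappa_\ep(\theta)\nabla\theta)=P\dd .\label{a3}
\end{align}
The Neumann conditions are understood weakly, and $b(\theta)\Delta\mu$ acts on $v\in V\cap L^\infty(\Omega)$ as $-\io\nabla\mu\cdot\nabla(b(\theta)v)$. The initial data are the $H_\sigma$-projection of $\vu_0$ onto the closure of $W$, the function $\fhi_0$, and $\theta_{0\ep}=\min\{\max\{\theta_0,\ep\},1/\ep\}$. Note that $Q_\ep(\theta_{0\ep})\to Q(\theta_0)$ and $\Lambda_\ep(\theta_{0\ep})\to\Lambda(\theta_0)$ in $L^1(\Omega)$. We write $E(\fhi)=\io(\frac12|\nabla\fhi|^2+F(\fhi))$.

\begin{prop}\label{prop:app}
Problem \eqref{a1}--\eqref{a3} has a solution with $\vu\in L^\infty H_\sigma\cap L^2V_\sigma$, $\fhi\in H^1(0,T;V')\cap L^\infty V\cap L^2W^{2,6}$, and $\mu,\log\theta,Q_\ep(\theta),K_\ep(\theta)\in L^2V$. It conserves $\io\fhi$ and $\frac12\|\vu\|_2^2+E(\fhi)+\io Q_\ep(\theta)$. Moreover, $s_\ep:=\Lambda_\ep(\theta)+\fhi$ belongs to $L^2V$ and satisfies
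\begin{equation}\label{a4}
\partial_ts_\ep+\vu\cdot\nabla s_\ep-\dive\frac{\kappa_\ep\nabla\theta}{b}=\sigma_\ep:=\frac{P\dd}{b}+\frac{\kappa_\ep b'}{b^2}|\nabla\theta|^2\in L^1(\Omega_T),
\end{equation}
with flux in $L^2(\Omega_T)$.
\end{prop}

\begin{proof}
In this proof constants may depend on $\ep$.

\emph{Step 1: Galerkin scheme.} Let $\Pi_n$ be the projection onto the first $n$ eigenfunctions of the Neumann Laplacian, and let $\lambda_{n+1}$ be the next eigenvalue. Let $F_{0,n}$ be Moreau--Yosida approximations of $F_0$ whose derivatives have Lipschitz constant $l_n$. We let $l_n\to\infty$ so slowly that $l_n^2/\lambda_{n+1}\to0$ and $\io F_{0,n}(\Pi_n\fhi_0)\to\io F_0(\fhi_0)$. Define $F_n$ and $E_n$ accordingly. For large $n$, the functions $F_n$ are bounded below uniformly.

We look for $\fhi$ in the range of $\Pi_n$, and for $\vu$ in $X_N$ if $\beta\le1$ and in $X_n$ if $\beta>1$. We keep \eqref{a3}, replace \eqref{a2} by
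\[
\fhi_t+\Pi_n(\vu\cdot\nabla\fhi)=\Delta\mu,\qquad\mu+\Pi_nb(\theta)=w:=-\Delta\fhi+\Pi_nF_n'(\fhi),
\]
and write the capillary force in \eqref{a1} as $w\nabla\fhi$. Testing by $\vu$ and $w$ gives
\begin{equation}\label{mech}
\ddt\big(\tfrac12\|\vu\|_2^2+E_n(\fhi)\big)+\io\dd=\io b(\theta)\Delta\mu .
\end{equation}
Fix a measurable $\hat\theta$ with $m\le\hat\theta\le M$, where $m>0$, and solve the ordinary differential equations for $(\vu,\fhi)$ with $\hat\theta$ in place of $\theta$. Since $b\le1/\ep$, by \eqref{mech} the solution is global. Moreover, $\vu$, $\Delta\mu$ and $P\dd$ are bounded in $L^\infty(\Omega_T)$ independently of $\hat\theta$, $m$ and $M$. Next solve the linear Neumann problem
\[
q_t+\vu\cdot\nabla q-\dive\big((\kappa_\ep/c_\ep)(\hat\theta)\nabla q\big)+(b/Q_\ep)(\hat\theta)\,\Delta\mu\;q=P\dd,\qquad q(0)=Q_\ep(\theta_{0\ep}).
\]
As $b/Q_\ep\le\ep^{-\delta}$, the maximum principle keeps $q$ between positive constants independent of $m$ and $M$. For suitable $m$ and $M$, the map $\hat\theta\mapsto Q_\ep^{-1}(q)$ therefore preserves the set $\{m\le\hat\theta\le M\}$. It is continuous and compact in $L^2(\Omega_T)$. Schauder's theorem gives a solution $(\vu_n,\fhi_n,\mu_n,\theta_n)$.

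\emph{Step 2: bounds independent of $n$.} Adding the integral of \eqref{a3} to \eqref{mech} shows that the total energy is constant. Testing \eqref{a3} by $1/b(\theta_n)$ and using \eqref{bprop} and $\Lambda_\ep\le c(1+Q_\ep)$, we bound $\dd_n$ in $L^1(\Omega_T)$ and $\log\theta_n$ in $L^2V$.

Next we test \eqref{a3} by $K_\ep(\theta_n)$. Let $\Psi=\int_0^\theta c_\ep K_\ep$, so that $K_\ep\le c(1+\Psi)$. Since $(bK_\ep)'\le2\kappa_\ep/\ep$, we get
\[
\ddt\io\Psi(\theta_n)+\frac12\|\nabla K_\ep(\theta_n)\|_2^2\le c\|\nabla\mu_n\|_2^2+c\|\dd_n\|_1\io(1+\Psi(\theta_n)).
\]
By Gronwall's lemma $K_\ep(\theta_n)$ is bounded in $L^2V$, and so are $\theta_n$, $Q_\ep(\theta_n)$ and $b(\theta_n)$. From \eqref{a3}, both $\partial_tQ_\ep(\theta_n)$ and $\partial_tb(\theta_n)$ are bounded in $L^2V'+L^1(\Omega_T)$. For the latter one tests by $j(\theta_n)v$, where $j=b'/c_\ep$ satisfies $|j|+\theta|j'|\le c$.

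Monotonicity gives $F_{0,n}'(r)(r-m_0)\ge c^{-1}|F_{0,n}'(r)|-c$. Testing the relation for $w_n$ by $\fhi_n-m_0$ then bounds $w_n$, and hence $\mu_n$, in $L^2V$. Testing it by $-\Delta\fhi_n$ bounds $\fhi_n$ in $L^2H^2$. Also, $\partial_t\fhi_n$ is bounded in $L^2V'$. Finally, $\|({\rm Id}-\Pi_n)F_{0,n}'(\fhi_n)\|_2\le cl_n\lambda_{n+1}^{-1/2}\to0$, so $F_{0,n}'(\fhi_n)$ is bounded in $L^2(\Omega_T)$.

\emph{Step 3: the limit $n\to\infty$.} By Lemma~\ref{lem:comp} and the Aubin--Lions lemma, along a subsequence $\vu_n\to\vu$ in $L^3(\Omega_T)$, $\fhi_n\to\fhi$ in $L^6V$, and $Q_\ep(\theta_n)\to Q_\ep(\theta)$ in $L^2(\Omega_T)$ and a.e. In particular, $\vu_n\cdot\nabla\fhi_n\to\vu\cdot\nabla\fhi$ in $L^2L^{6/5}\subset L^2V'$. Maximal monotonicity identifies the weak limit of $F_{0,n}'(\fhi_n)$, and \eqref{a2} follows. By (T3), $\fhi\in L^2W^{2,6}$, and so $\nabla\fhi\in L^4(\Omega_T)$. Since
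\begin{equation}\label{kort}
w\nabla\fhi=\nabla\big(\tfrac12|\nabla\fhi|^2+F(\fhi)\big)-\dive(\nabla\fhi\otimes\nabla\fhi),
\end{equation}
we obtain \eqref{a1}, with $\bT\in L^2(\Omega_T)$.

We may therefore test \eqref{a1} by $\vu$ and use (T2), so the limit satisfies \eqref{mech} with $E$ in place of $E_n$. Multiply both versions of \eqref{mech} by $\eta=T-t$ and integrate in time. The right-hand sides converge, by Lemma~\ref{lem:pair} with $f_n=b(\theta_n)$. Lower semicontinuity of the energy then gives $\limsup\iint\eta\dd_n\le\iint\eta\dd$. Thus $\sqrt\eta\,\nabla\mu_n$ and $\sqrt{\eta\nu(\theta_n)}\,D\vu_n$ converge strongly in $L^2(\Omega_T)$. We can now pass to the limit in \eqref{a3}, and conservation of energy follows.

\emph{Step 4: the entropy equation.} By (T1) we may test \eqref{a3} by $\xi/b(\max\{\theta,l\})$ with $l>0$. Let $l\to0$. The part of the term $b\Delta\mu$ in which the truncation is differentiated is bounded by $c\iint_{\{\theta<l\}}|\nabla\log\theta||\nabla\mu|$, which tends to zero. The source terms converge monotonically. Adding the first equation in \eqref{a2} gives \eqref{a4}. The regularity of $s_\ep$ and of the flux follows from that of $\log\theta$, $Q_\ep(\theta)$ and $K_\ep(\theta)$.
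\end{proof}

\section{A priori bounds}\label{sec:bounds}

In this section $(\vu,\fhi,\mu,\theta)$ is the solution given by Proposition~\ref{prop:app}, and constants are independent of $\ep$. The functions $b$, $\chi$, $\kappa_\ep$ are evaluated at $\theta$ unless stated otherwise. With $\beta'=\max\{\beta,\delta\}$ we have $0\le\theta\kappa_\ep'\le\beta'\kappa_\ep$.

\subsection{Energy estimates}

Conservation of mass and energy gives
\begin{equation}\label{en}
\|\vu\|_{L^\infty H}+\|\fhi\|_{L^\infty V}+\|F_0(\fhi)\|_{L^\infty L^1}+\|\theta\|_{L^\infty L^{1+\delta}}\le c .
\end{equation}
In particular, $\theta\le c$ on at least half of $\Omega$ at almost every time. Thus, for functions $Y$ that are bounded on bounded sets uniformly in $\ep$,
\begin{equation}\label{poi}
\|Y(\theta)\|_6^2\le c\big(1+\|\nabla Y(\theta)\|_2^2\big).
\end{equation}

We also need the mean value $\overline\mu$. By \eqref{en} and mass conservation, there are $M_1<M_2$ in the interior of the domain of $F$ such that $|\{\fhi(t)\le M_1\}|\ge1/c$. Let $\zeta$ be nonincreasing and Lipschitz, with $\zeta=1$ below $M_1$ and $\zeta=0$ above $M_2$. Testing the second equation in \eqref{a2} by $\zeta(\fhi)$ gives $\io(\mu+b)\zeta(\fhi)\le c$. This bounds $\overline\mu$ from above by $c(1+\|\mu-\overline\mu\|_1)$. The symmetric argument, with $\|b\|_1\le c$, bounds it from below. Hence
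\begin{equation}\label{mean}
|\overline\mu|\le c(1+\|\nabla\mu\|_1).
\end{equation}

\subsection{Entropy estimates}

Integrating \eqref{a4} and using \eqref{Lam} and \eqref{bprop}, we get
\begin{equation}\label{ent}
\iint\Big(\frac{P\dd}{\theta}+\kappa_\ep|\nabla L|^2\Big)\le\iint\sigma_\ep\le c,\qquad\io\Lambda(\theta(t))\ge\io\Lambda(\theta_0)-o(1),
\end{equation}
where $o(1)\to0$ as $\ep\to0$. If $\delta=0$, the second inequality bounds $L$ in $L^\infty L^1$. If $\delta>0$, together with \eqref{en} it shows that $|L|\le c$ on a set of measure at least $1/c$. In both cases
\begin{equation}\label{log}
\|L\|_{L^2V}\le c .
\end{equation}
Let $y^2=\kappa_\ep(1-\chi)^{1-1/a}$. Then $|\nabla y|^2\le cy^2|\nabla L|^2\le c\sigma_\ep$, and \eqref{poi} gives
\begin{equation}\label{y}
\|\theta^\beta\|_{L^1L^3}\le\|y^2\|_{L^1L^3}\le c .
\end{equation}
Moreover, $\kappa_\ep/b'\le cy^2(1+\theta)^{2a}$ and $3a<1$. So for $k\ge1$ the entropy flux satisfies
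\begin{equation}\label{tail}
\Big(\iint_{\{\theta>k\}}\frac{\kappa_\ep|\nabla\theta|}{b}\Big)^2\le c\iint_{\{\theta>k\}}y^2\theta^{2a}\le c\int_0^T\|y^2\|_3\Big(\int_{\{\theta>k\}}\theta^{3a}\Big)^{2/3}\le ck^{-2(1-3a)/3}.
\end{equation}

For $0\le\alpha<1$ put $A_\alpha(t)=\io(1+\theta)^{\alpha-1}P\dd$. By the symmetry of $P$ and Jensen's inequality, $A_\alpha\ge\io(1+P\theta)^{\alpha-1}\dd$. H\"older's inequality then gives, for $r\ge1$,
\begin{equation}\label{grad}
\|D\vu\|_m^2+\|\nabla\mu\|_m^2\le cA_\alpha\|1+\theta\|_r^{1-\alpha},\qquad\frac1m=\frac12+\frac{1-\alpha}{2r}.
\end{equation}
Taking $\alpha=0$ and $r=1$, and using \eqref{mean} and (T3), we obtain
\begin{equation}\label{L1}
\|D\vu\|_{L^2L^1}+\|\mu\|_{L^2W^{1,1}}+\|F_0'(\fhi)\|_{L^2L^1}\le c .
\end{equation}

\subsection{Renormalized entropy and a weighted estimate for $\nabla\fhi$}

Let $F$ be singular, so that $|\fhi|\le1$. Define
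\[
\Theta=\Lambda_\ep^{-1}(s_\ep),\qquad\rho(\theta)=\theta\Lambda_\ep'(\theta)=c_\ep(\theta)(1-\chi(\theta))^{-1/a}.
\]
Thus $\Theta$ is the temperature reached when $\fhi$ is brought to $0$ at constant entropy. We have
\begin{equation}\label{Theta}
\int_\theta^\Theta\rho(r)\frac{{\rm d}r}{r}=\fhi,\qquad\nabla\log\Theta=\frac{\rho(\theta)\nabla L+\nabla\fhi}{\rho(\Theta)}.
\end{equation}
Suppose that $f\circ\Lambda_\ep^{-1}$ is bounded and Lipschitz, and let $G'=f\Lambda_\ep'$. Applying (T1) to \eqref{a4} gives
\begin{equation}\label{ren}
\ddt\io G(\Theta)=\io gP\dd-\io\kappa_\ep\nabla\theta\cdot\nabla g,\qquad g:=\frac{f(\Theta)}{b(\theta)}.
\end{equation}
The term $\Delta\mu$ does not appear here. In exchange, $\nabla g$ contains $\nabla\fhi$, which is controlled by the next lemma.

\begin{lem}\label{lem:hardy}
Let $F$ be singular, and let $\omega=\omega(\theta)>0$ be locally Lipschitz with $\theta\omega'/\omega$ bounded. Then, for a.e.\ $t$,
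\begin{equation}\label{hardy}
\io\omega|\nabla\fhi|^2\le4\io\Big(\frac{\theta\omega'}{\omega}\Big)^2\omega|\nabla L|^2+c\io\omega\big(1+(\mu_--b)_+\big),
\end{equation}
where $\mu_-=\max\{-\mu,0\}$ and $c$ depends only on $F$.
\end{lem}
\begin{proof}
Replacing $\omega$ by $\min\{\omega,k\}$ and letting $k\to\infty$, we may assume that $\omega$ is bounded. Testing the second equation in \eqref{a2} by $(1-\fhi)\omega$ gives
\[
\io\omega|\nabla\fhi|^2=\io(1-\fhi)\theta\omega'\nabla L\cdot\nabla\fhi+\io(1-\fhi)\omega\big(F'(\fhi)-\mu-b\big).
\]
We have $0\le1-\fhi\le2$ and, by convexity, $(1-\fhi)F_0'(\fhi)\le F_0(1)$. Young's inequality concludes the proof.
\end{proof}

\subsection{Temperature estimates}

\begin{prop}\label{prop:pos}
Assume \eqref{hpb}. For every $\alpha<1$ sufficiently close to $1$,
\[
\mathcal D+\mathcal B\le c,\qquad\text{where}\quad\mathcal D:=\iint\dd,\quad\mathcal B:=\iint\kappa_\ep(1+\theta)^\alpha|\nabla L|^2 .
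\]
\end{prop}

\begin{proof}
Both quantities are finite by Proposition~\ref{prop:app}. Test \eqref{a3} by $1$ and by $(1+\theta)^{\alpha-1}$. Using \eqref{en}, and \eqref{ent} on $\{\theta\le1\}$, we find
\begin{equation}\label{DB}
\mathcal D+\mathcal B\le c+c\sum_{\tilde f}\Big|\iint\nabla\tilde f(\theta)\cdot\nabla\mu\Big|,
\end{equation}
where $\tilde f$ runs over the two functions $b$ and $(1+\theta)^{\alpha-1}b$. Fix $k\ge3$ and split $\tilde f=f_1+f$ by a smooth cut-off, so that $f_1=0$ for $\theta\ge6k$, $f=0$ for $\theta\le3k$, and
\begin{equation}\label{symb}
|f|+\theta|f'|+\theta^2|f''|\le cb,
\end{equation}
with $c$ independent of $k$. Since $|\nabla f_1(\theta)|\le ck|\nabla L|$, the contribution of $f_1$ is at most $ck\mathcal D^{1/2}$. We claim that, for some $\varkappa>0$,
\begin{equation}\label{claim}
\Big|\iint\nabla f(\theta)\cdot\nabla\mu\Big|\le c+ck^{-\varkappa}(\mathcal D+\mathcal B).
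\end{equation}
Taking $k$ large in \eqref{DB} then proves the proposition.

If $\beta>1$, take $\alpha>2-\beta$. Then \eqref{claim} follows from $|f'|\le c$ and
\begin{equation}\label{tail2}
\iint_{\{\theta>k\}}|\nabla\theta|^2\le k^{2-\alpha-\beta}\mathcal B .
\end{equation}

In the second case of \eqref{hpb} we have $\beta'-2\delta<\frac23(1+\delta)$. So we can take $\alpha<1$ with
\begin{equation}\label{alpha}
1-\alpha<\tfrac23\delta,\qquad\beta'-2\delta+2(1-\alpha)\le\tfrac23(1+\delta).
\end{equation}
Test \eqref{a3} by $g_0=f(\theta)/b(\theta)$ and subtract the result from \eqref{ren}. This gives
\begin{equation}\label{work}
\io\nabla f(\theta)\cdot\nabla\mu=\ddt\io\big(G(\theta)-G(\Theta)\big)+\io(g-g_0)P\dd-\io\kappa_\ep\nabla\theta\cdot\nabla(g-g_0).
\end{equation}
On $[1,\infty)$ we have $\rho\ge\theta^\delta\ge1$ and $0\le\theta\rho'\le2\rho$. By \eqref{Theta}, $\Theta\le3k$ where $\theta\le k$, so all integrands in \eqref{work} vanish there. Where $\theta>k$, \eqref{Theta} gives $|\log(\Theta/\theta)|\le c/\rho$ and $|\rho(\theta)/\rho(\Theta)-1|\le c/\rho$, with $\rho=\rho(\theta)$. Together with \eqref{symb} this yields
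\[
|G(\Theta)-G(\theta)|\le c\theta,\qquad|g-g_0|\le\frac c\rho,\qquad|\nabla(g-g_0)|\le\frac c\rho\big(|\nabla L|+|\nabla\fhi|\big).
\]
Let $\omega$ be the function $\kappa_\ep\theta^{3-2\alpha}\rho^{-2}$ evaluated at $\max\{\theta,1\}$. Integrating \eqref{work} in time, we obtain
\begin{equation}\label{work2}
\Big|\iint\nabla f(\theta)\cdot\nabla\mu\Big|\le c+ck^{-\delta}\mathcal D+ck^{1-\alpha-\delta}\mathcal B+ck^{-(1-\alpha)/2}\mathcal B^{1/2}\Big(\iint\omega|\nabla\fhi|^2\Big)^{1/2}.
\end{equation}
We estimate the last integral by Lemma~\ref{lem:hardy}. The first condition in \eqref{alpha} gives $\omega\le c\kappa_\ep(1+\theta)^\alpha$. Hence, by \eqref{poi}, $\iint\omega(1+|\nabla L|^2)\le c(1+\mathcal B)$. For $\theta\ge1$ we have $\rho=\theta^{1+\delta}/b$, and the second condition in \eqref{alpha} gives
\[
\omega(\mu_--b)_+\le\frac\omega b\mu^2\le c\,\theta^{\beta'-2\delta+2(1-\alpha)}\mu^2\le c\,\theta^{2(1+\delta)/3}\mu^2 .
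\]
For $\theta\le1$, $\omega$ is bounded. By \eqref{en} and \eqref{mean},
\[
\io\omega(\mu_--b)_+\le c(1+\|\mu\|_6^2)\le c(1+\|\nabla\mu\|_2^2).
\]
Therefore $\iint\omega|\nabla\fhi|^2\le c(1+\mathcal B+\mathcal D)$, and \eqref{work2} implies \eqref{claim}.
\end{proof}

When $\delta=0$, the small factor $\theta^{-\delta}$ is no longer available and the constants matter.

\begin{prop}\label{prop:zero}
Let $F$ be singular, $\delta=0$ and $0\le\beta\le1/2$. Set $\alpha=\frac5{12}-\frac\beta2$ and $\gamma=\alpha+\beta$. If the absolute constant $a$ is small enough, then
\[
\iint\big(\theta^{\alpha-1}P\dd+\theta^\gamma|\nabla L|^2\big)\le c .
\]
\end{prop}

\begin{proof}
Now $\rho=\theta/b=(1-\chi)^{-1/a}\ge1$ and $\theta\rho'=\chi\rho$. Since $\chi(1-\chi)^p\le1/p$ for $p>0$, we have $\chi/\rho\le a$ and $\chi/\sqrt\rho\le2a$. Put $R=\rho(\theta)/\rho(\Theta)$. From \eqref{Theta}, \eqref{bprop} and $|\fhi|\le1$,
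\[
|\log(\Theta/\theta)|\le1,\qquad|\chi(\Theta)-\chi(\theta)|\le a,\qquad|\log R|=\Big|\int_\theta^\Theta\chi(r)\frac{{\rm d}r}r\Big|\le a .
\]
We use \eqref{ren} with $f(\Theta)=\Theta^\alpha/\rho(\Theta)$. Then $G(\Theta)=\Theta^\alpha/\alpha$ and $g=R\Theta^\alpha/\theta$. By \eqref{Theta},
\[
-\nabla\log g=\big[1-\chi(\theta)-(\alpha-\chi(\Theta))R\big]\nabla L-\frac{\alpha-\chi(\Theta)}{\rho(\Theta)}\nabla\fhi .
\]
Below, $O(a)$ denotes quantities bounded by an absolute constant times $a$. The bracket equals $1-\alpha+O(a)$. The coefficient of $\nabla\fhi$ has modulus at most $(\alpha+O(a))\rho(\theta)^{-1/2}$. The weight $Z=\kappa_\ep\theta g$ satisfies
\[
{\rm e}^{-\alpha-a}\le Z/(\kappa_\ep\theta^\alpha)\le{\rm e}^{\alpha+a}.
\]
With $B=\io Z|\nabla L|^2$ and $\omega=\kappa_\ep\theta^\alpha/\rho(\theta)$, we deduce
\begin{equation}\label{z1}
\ddt\io\frac{\Theta^\alpha}\alpha\ge\io gP\dd+(1-\alpha+O(a))B-(\alpha+O(a)){\rm e}^{\alpha/2}B^{1/2}\Big(\io\omega|\nabla\fhi|^2\Big)^{1/2}.
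\end{equation}
Since $|\theta\omega'/\omega|\le\gamma+\chi$, we have $(\theta\omega'/\omega)^2\omega\le(\gamma+2a)^2\kappa_\ep\theta^\alpha$. Since $\gamma\le2/3$, we also have $\omega\le c(1+b^\gamma)$, and so $\omega(\mu_--b)_+\le c(1+|\mu|^{1+\gamma})$. Lemma~\ref{lem:hardy} gives
\begin{equation}\label{z2}
\Big(\io\omega|\nabla\fhi|^2\Big)^{1/2}\le(2\gamma+O(a)){\rm e}^{\alpha/2}B^{1/2}+c\Big(1+\io|\mu|^{1+\gamma}\Big)^{1/2}.
\end{equation}
Now $\alpha\le5/12$ and $\alpha\gamma=25/144-\beta^2/4$. Therefore
\begin{equation}\label{num}
2\alpha\gamma\,{\rm e}^\alpha\le\frac{25}{72}\cdot\frac85=\frac59<\frac7{12}\le1-\alpha .
\end{equation}
We fix $a$ so small that the $O(a)$ terms use up at most half of the gap in \eqref{num}. From \eqref{z1}, \eqref{z2} and Young's inequality,
\[
\ddt\io\frac{\Theta^\alpha}\alpha\ge\frac1c\Big(\io\theta^{\alpha-1}P\dd+B\Big)-c\Big(1+\io|\mu|^{1+\gamma}\Big).
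\]
It remains to absorb the last term. By \eqref{grad} with $r=1$, \eqref{mean} and Sobolev's inequality,
\[
\|\mu\|_q^2\le c(1+A_\alpha),\qquad\frac1q=\frac23-\frac\alpha2 .
\]
Here $(1+\gamma)/q=(\frac{17}{12}+\frac\beta2)(\frac{11}{24}+\frac\beta4)\le\frac{35}{36}$, so $1+\gamma<q$. Hence $\io|\mu|^{1+\gamma}\le c(1+A_\alpha)^{5/6}$, and this can be absorbed because $A_\alpha\le\io\theta^{\alpha-1}P\dd$. We conclude by integrating in time, since $0\le\io\Theta^\alpha\le c$ by \eqref{en}.
\end{proof}

\subsection{Consequences}

Under the assumptions of Theorem~\ref{thm:main}(a), there are exponents $\alpha\in[0,1)$ and $r$ such that
\begin{equation}\label{key}
A_\alpha\ \text{ and }\ \|\theta\|_r\ \text{ are tight},\qquad r>\max\Big\{\frac65,\ 1+\delta,\ \frac32(1-\alpha)\Big\}.
\end{equation}
Indeed, there are three cases.
\begin{itemize}
\item If $3\beta>\max\{3/2,1+\delta\}$, take $\alpha=0$ and $r=3\beta$, and use \eqref{ent} and \eqref{y}.
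\item If this fails and $\delta>0$, then $F$ is singular and $\beta\le2/3$, so \eqref{hpb} holds. Take $\alpha>2/3$ as in Proposition~\ref{prop:pos} and $r=3\alpha$, and use \eqref{poi}.
\item If it fails and $\delta=0$, then $F$ is singular and $\beta\le1/2$. Take $\alpha$ as in Proposition~\ref{prop:zero} and $r=3\gamma\ge5/4$. Use \eqref{poi} and note that $2\gamma+\alpha=\frac54+\frac\beta2>1$.
\end{itemize}
With these exponents, $m>6/5$ in \eqref{grad}, so $W^{1,m}(\Omega)$ embeds compactly in $H$. Let $q=\min\{r,2\}>6/5$. Korn's inequality, \eqref{mean} and (T3) show that
\begin{equation}\label{tight}
\|\vu\|_{W^{1,m}}+\|\mu\|_{W^{1,m}}+\|\fhi\|_{W^{2,q}}+\|F_0'(\fhi)\|_q\quad\text{is tight}.
\end{equation}

If $\beta>1$, more is true. Proposition~\ref{prop:pos}, \eqref{poi} and \eqref{mean} bound $\vu$, $\mu$, $\theta$ and $w$ in $L^2V$. Then $\fhi$ is bounded in $H^1(0,T;V')\cap L^2W^{2,6}$ and $F_0'(\fhi)$ in $L^2L^6$. Both $Q(\theta)$ and $F_0(\fhi)\le\fhi F_0'(\fhi)$ are bounded in $L^\infty L^1\cap L^1L^3$. By interpolation,
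\begin{equation}\label{big}
\|\vu\|_{L^{10/3}(\Omega_T)}+\|J\vu\|_{L^{10/3}(\Omega_T)}+\|\nabla\fhi\|_{L^4(\Omega_T)}+\|Q(\theta)+F_0(\fhi)\|_{L^{5/3}(\Omega_T)}\le c .
\end{equation}
Finally, in all cases,
\begin{equation}\label{Lerr}
\iint|\Lambda_\ep(\theta)-\Lambda(\theta)|\,(1+|\vu|)\to0\quad\text{as }\ep\to0 .
\end{equation}
This follows from \eqref{Lam} and \eqref{log}. For the term $\ep^a\theta^{1+\delta}|\vu|$ we use $\|\vu\|_\infty\le c\ep^{-a/2}$ if $\beta\le1$, and \eqref{big} if $\beta>1$.

\section{Weak sequential stability}\label{sec:wss}

We now restore the index $\ep$ and let $\ep\to0$ along subsequences, which we do not relabel.

\subsection{Compactness and conservation of energy}

By \eqref{en} and \eqref{L1}, the functions $\io\vu_\ep\cdot\vv_j$ (for $\ep$ small) and $\io\fhi_\ep\zeta$ (for smooth $\zeta$) are bounded in $H^1(0,T)$. The embeddings $W^{1,m}\subset H$ and $W^{2,q}\subset V$ are compact. Hence \eqref{tight} and Lemma~\ref{lem:comp} give
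\begin{equation}\label{conv}
\vu_\ep\to\vu\ \text{ in }L^pH_\sigma,\qquad\fhi_\ep\to\fhi\ \text{ in }L^pV\qquad\text{for all }p<\infty .
\end{equation}
It follows that $J\vu_\ep\to\vu$ in $L^2(\Omega_T)$.

Since $\nabla\Lambda(\theta)=\theta^\delta\nabla L$ and $\delta\le1$, the sequence $\Lambda(\theta_\ep)$ is bounded in $L^\infty L^1\cap L^2W^{1,1}\cap L^2(\Omega_T)$. By \eqref{a4}, \eqref{ent}, \eqref{tail} and \eqref{Lerr}, $\io s_\ep\zeta$ is bounded in $BV(0,T)$ for smooth $\zeta$. Using \eqref{Lerr} again, we see that $\io\Lambda(\theta_\ep)\zeta$ is relatively compact in measure. Lemma~\ref{lem:comp} with $X=W^{1,1}(\Omega)$ and $Y=L^1(\Omega)$ then gives $\theta_\ep\to\theta$ a.e. By \eqref{log}, $\theta>0$ a.e.\ and $\log\theta_\ep\to\log\theta$ weakly in $L^2V$.

A sequence is equi-integrable in $\Omega_T$ if it is bounded in $L^2L^1$ and its $L^p(\Omega)$-norm is tight for some $p>1$. By \eqref{key} and \eqref{tight}, this applies to
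\[
D\vu_\ep,\quad\mu_\ep,\quad\nabla\mu_\ep,\quad F_0'(\fhi_\ep),\quad Q(\theta_\ep),\quad F_0(\fhi_\ep).
\]
For the last one we use $F_0(\fhi)\le\fhi F_0'(\fhi)$ and $1/6+1/q<1$. The first three sequences therefore converge weakly in $L^1(\Omega_T)$. By Vitali's theorem, the last three converge strongly in $L^1(\Omega_T)$ to $F_0'(\fhi)$, $Q(\theta)$ and $F_0(\fhi)$. In the singular case, $|\fhi|<1$ a.e.\ by Fatou's lemma. Also, $b(\theta_\ep)\to\theta$ in $L^1(\Omega_T)$.

These convergences and \eqref{conv} let us pass to the limit in \eqref{a1} and \eqref{a2}. We obtain \eqref{w2}, and \eqref{w1} first for fields $\eta(t)\vv_j$ and then in general by density. The total energy density converges in $L^1(\Omega_T)$, which proves \eqref{w4}.

\subsection{Proof of the entropy inequality}

Test \eqref{a4} by $\xi\ge0$. The terms containing $s_\ep$ converge, by \eqref{Lerr}, \eqref{conv} and the weak convergence of $\Lambda(\theta_\ep)$ in $L^2(\Omega_T)$. On bounded sets, $\kappa_\ep\theta/b\to\kappa$ uniformly. Together with \eqref{tail} and the weak convergence of $\nabla\log\theta_\ep$, this shows that the flux tends to $\kappa(\theta)\nabla\log\theta$ weakly in $L^1(\Omega_T)$.

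For $k>0$ let $\psi_\ep=P(\xi\min\{1/\theta_\ep,k\})$. These functions are uniformly bounded and converge in $L^2(\Omega_T)$ to $\psi=\xi\min\{1/\theta,k\}$. By \eqref{bprop} and the symmetry of $P$,
\[
\iint\xi\sigma_\ep\ge\iint\psi_\ep\big(\nu(\theta_\ep)|D\vu_\ep|^2+|\nabla\mu_\ep|^2\big)+\iint\xi\min\{\kappa(\theta_\ep),k\}|\nabla\log\theta_\ep|^2 .
\]
Each term on the right is the squared $L^2$-norm of a product. One factor is bounded and converges in measure, and the other converges weakly in $L^1$. So each term is lower semicontinuous. Letting $\ep\to0$ and then $k\to\infty$, we get $\liminf\iint\xi\sigma_\ep\ge\iint\xi\sigma$. The same argument with $\xi=1$ gives $\sigma\in L^1(\Omega_T)$.

This proves \eqref{w3} and part (a) of Theorem~\ref{thm:main}. Part (b) follows from Proposition~\ref{prop:pos}, Korn's inequality, \eqref{poi} and \eqref{mean}.

\subsection{Limit of the total energy balance}

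Let $\beta>1$. The flux $\mu\nabla\mu$ is quadratic, and for singular $F$ our bounds only place it in $L^1$ in time. For this reason we first prove that
\begin{equation}\label{strongmu}
\nabla\mu_\ep\to\nabla\mu\quad\text{strongly in }L^2((0,T')\times\Omega)\text{ for every }T'<T .
\end{equation}
Let $\eta=T-t$. By (T2),
\begin{equation}\label{CHen}
\int_0^TE(\fhi_\ep)+\iint\eta|\nabla\mu_\ep|^2=TE(\fhi_0)-\iint\eta\nabla b(\theta_\ep)\cdot\nabla\mu_\ep-\int_0^T\eta\langle\vu_\ep\cdot\nabla\fhi_\ep,w_\ep\rangle .
\end{equation}
Since $w=\mu+\theta\in L^2V$, the limit satisfies the same identity with $\theta$ in place of $b$. The first term in \eqref{CHen} converges. So does the last, because $\vu_\ep\cdot\nabla\fhi_\ep\to\vu\cdot\nabla\fhi$ in $L^2V'$ by \eqref{conv} and \eqref{big}.

For the term with $b$, take a smooth cut-off $\psi_k$ equal to $1$ on $[2/k,k]$, supported in $[1/k,2k]$, and with $\theta|\psi_k'|\le c$. Put $f_\ep=(\psi_kb)(\theta_\ep)$. By \eqref{log} and \eqref{tail2}, $\|\nabla(b(\theta_\ep)-f_\ep)\|_{L^2(\Omega_T)}\to0$ as $k\to\infty$, uniformly in $\ep$. The same holds in the limit. For fixed $k$, testing \eqref{a3} by $((\psi_kb)'/c_\ep)(\theta_\ep)\,v$ bounds $\partial_tf_\ep$ in $L^2V'+L^1(\Omega_T)$. Lemma~\ref{lem:pair} then lets us pass to the limit in
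\[
-\iint\eta\nabla f_\ep\cdot\nabla\mu_\ep=\int_0^T\eta\langle\partial_t\fhi_\ep+\vu_\ep\cdot\nabla\fhi_\ep,f_\ep\rangle .
\]
Letting $k\to\infty$, we find $\iint\eta|\nabla\mu_\ep|^2\to\iint\eta|\nabla\mu|^2$, and \eqref{strongmu} follows.

Next we introduce the pressure, dropping the index $\ep$ for a moment. Let $p(t)$ be the function of zero mean such that $\io p\Delta\zeta=\io\bT:\nabla^2\zeta$ for all $\zeta\in H^2(\Omega)$ with $\nabla\zeta\cdot\vn=0$. By duality and $W^{2,l}$-regularity for the Neumann problem, $p\in L^2(\Omega_T)$. By \eqref{big}, it is bounded in $L^{5/3}(\Omega_T)$ uniformly in $\ep$. The Helmholtz decomposition and \eqref{a1} give
\[
\langle\vu_t,\vv\rangle+\io\bT:\nabla\vv=\io p\dive\vv\qquad\text{for all }\vv\in V^3\text{ tangent to }\Gamma .
\]
Take $\vv=\xi\vu$ with $\xi\in C^\infty(\overline\Omega)$. Write also (T2), using \eqref{kort}, and test \eqref{a3} by $\xi$. With $e_\fhi=\frac12|\nabla\fhi|^2+F(\fhi)$, we get
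\begin{align*}
\ddt\io\tfrac12|\vu|^2\xi&=\io\big(\tfrac12|\vu|^2J\vu+p\vu-\bS\vu+(\vu\cdot\nabla\fhi)\nabla\fhi\big)\cdot\nabla\xi+\io\xi\big(\nabla\fhi\otimes\nabla\fhi-\bS\big):D\vu,\\
\ddt\io e_\fhi\xi&=\io(e_\fhi\vu-\mu\nabla\mu)\cdot\nabla\xi+\io\nabla\mu\cdot\nabla(\nabla\fhi\cdot\nabla\xi-b\xi)-\io\xi\big(|\nabla\mu|^2+\nabla\fhi\otimes\nabla\fhi:D\vu\big),\\
\ddt\io Q_\ep\xi&=\io(Q_\ep\vu-\kappa_\ep\nabla\theta)\cdot\nabla\xi+\io\nabla\mu\cdot\nabla(b\xi)+\io\xi P\dd .
\end{align*}
Add the three identities and extend to time-dependent $\xi$ by density. The result is \eqref{w5} for the approximate solution, with $Q_\ep$ and $\kappa_\ep$ in place of $Q$ and $\kappa$, with $\frac12|\vu|^2J\vu$ as the flux of kinetic energy, and with the extra term $\iint\dd\,(P\xi-\xi)$.

We finally let $\ep\to0$. The extra term vanishes, because $\dd_\ep$ is bounded in $L^1(\Omega_T)$ and $P\xi\to\xi$ uniformly. By \eqref{big}, $\vu_\ep$ and $J\vu_\ep$ converge strongly in $L^l(\Omega_T)$ for $l<10/3$, $\nabla\fhi_\ep$ for $l<4$, and the internal energy for $l<5/3$. Moreover, $p_\ep$ converges weakly in $L^{5/3}(\Omega_T)$ and $\bS_\ep$ weakly in $L^2(\Omega_T)$. This handles all terms containing the velocity, as well as the momentum equation with pressure. The terms containing $\nabla\mu_\ep$ converge by \eqref{strongmu}, since $\mu_\ep$ and $\nabla^2\fhi_\ep$ converge weakly in $L^2(\Omega_T)$.

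For the heat flux take $\alpha>2/3$ in Proposition~\ref{prop:pos}. By \eqref{poi}, $\kappa_\ep(1+\theta_\ep)^\alpha$ is bounded in $L^1L^3$. Arguing as in \eqref{tail},
\[
\Big(\iint_{\{\theta_\ep>k\}}\kappa_\ep|\nabla\theta_\ep|\Big)^2\le\mathcal B\iint_{\{\theta_\ep>k\}}\kappa_\ep\theta_\ep^{\alpha}\,\theta_\ep^{2(1-\alpha)}\le ck^{-2(3\alpha-2)/3}.
\]
Hence $\kappa_\ep\nabla\theta_\ep\to\kappa(\theta)\nabla\theta$ weakly in $L^1(\Omega_T)$. This gives \eqref{w5} and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
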